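\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Furstenberg's problem over a base and at a point]{Furstenberg's disjointness problem over a minimal base and at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37B20}

\begin{abstract}
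Huang, Shao and Ye characterized the transitive systems that are disjoint from all minimal systems. We prove their theorem relative to an arbitrary minimal system $Z$, for continuous maps and for actions of all countably infinite groups. A transitive extension of $Z$ is disjoint over $Z$ from every minimal extension if and only if it is open and weakly mixing and its generic fibre contains a countable set with syndetic joint returns. It suffices to test the minimal subsystems of its own fibre powers. A characterization without transitivity is also given.

We then characterize, in an arbitrary system, the closed sets that meet every fibre of every joining with a minimal system. This answers Furstenberg's problem at a single point, where no bounded number of powers suffices. As applications we obtain a relative form of Furstenberg's theorem on dense periodic points and an intrinsic description of dense orbit sets.
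\end{abstract}

\maketitle

\section{Introduction}

Two dynamical systems are disjoint, in the sense of Furstenberg \cite{Fur67}, when their product is the only way to couple them. Systems with a nontrivial common factor are never disjoint, and for them one asks whether this factor accounts for all couplings. We work in this relative setting.

Throughout, $\Ga$ is either $\Z_+$ or a countably infinite discrete group. A {\em system} is a nonempty compact metric space on which $\Ga$ acts by continuous maps. Fix a minimal system $Z$. An {\em extension} of $Z$ is a system $X$ with a factor map $\pi:X\to Z$, and it is a {\em minimal extension} if $X$ is minimal. We write $X_z$ for the fibre over $z$, $X\times_ZY$ for the fibre product of two extensions, and $X_Z^k$ for the $k$-th fibre power. The map $\pi$ is {\em weakly mixing} if $X^2_Z$ is transitive.

Let $Y$ be a minimal extension of $Z$. A {\em joining of $X$ and $Y$ over $Z$} is a closed invariant set $J\subset X\times_ZY$ that projects onto $X$, and hence also onto $Y$. If $X\times_ZY$ is the only one, then $X$ and $Y$ are {\em disjoint over $Z$}, written $X\perp_ZY$. We write $X\perp_Z\M$ if this holds for every minimal extension $Y$. When $Z$ is a point we drop the subscript. Furstenberg's Problem G in \cite{Fur67} asks for a description of the systems with $X\perp\M$. Its relative form is the following.

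\medskip
\noindent{\bf Problem.} {\em Given a minimal system $Z$, which extensions satisfy $X\perp_Z\M$?}
\medskip

Much is known when $Z$ is a point and the action is that of one map. Furstenberg proved that total transitivity and dense periodic points imply $X\perp\M$. Huang and Ye \cite{HY05} showed that $X\perp\M$ forces dense minimal points, and also weak mixing if $X$ is transitive. Weak mixing together with dense distal points is sufficient \cite{DSY12,O10}. Oprocha \cite{O19} replaced the distal points by a countable set with syndetic joint returns, and Huang, Shao and Ye \cite{HSY} proved that this condition is also necessary for transitive systems. Later Huang, Shao, Xu and Ye \cite{HSXY} showed that $X\perp\M$ exactly when the minimal subsets of $X$ that are disjoint from $X$ have dense union. For group actions with trivial base see \cite{GTWZ,XY}.

\medskip

Our first theorem answers the relative problem for transitive extensions. Put $N(w,O)=\{g\in\Ga:gw\in O\}$. Say that a set $D\subset X_z$ {\em synchronizes with} a minimal extension $Y$ if for every $y\in Y_z$, every open neighbourhood $V$ of $y$ and every open $U\subset X$ meeting $X_z$, there is $x\in D\cap U$ such that $N((x,y),U\times V)$ is syndetic.

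\begin{thm}\label{main}
Let $\pi:X\to Z$ be a factor map, with $X$ transitive and $Z$ minimal. The following statements are equivalent.
\begin{enumerate}
\item $X\perp_Z\M$.
\item $\pi$ is open and weakly mixing, and for all $z$ in a residual subset of $Z$ there is a countable dense subset of $X_z$, consisting of minimal points, which synchronizes with every minimal extension of $Z$.
\item $\pi$ is open and weakly mixing, and for every $k\ge1$ and every minimal subsystem $Y$ of $X^k_Z$ there is a non-meagre set of $z\in Z$ for which some countable subset of $X_z$ synchronizes with $Y$.
\end{enumerate}
When they hold, every $X^k_Z$ is transitive and has dense minimal points.
\end{thm}

The main theorem of \cite{HSY} is the equivalence of (1) and (2) for $\Ga=\Z_+$ and $Z$ a point. Condition (3) involves no minimal system outside the powers of $X$.

Two ingredients of the proof in \cite{HSY} have to be replaced. One is the density of minimal points, for which we must construct minimal systems lying over the given base. The other is the theorem of Akin and Kolyada \cite{AK} on proximal cells. To prove it in fibres we use weak mixing of all orders, which in our generality does not follow from weak mixing alone. For instance, a countable dense subgroup of $\mathrm{PSL}_2(\mathbb R)$ is topologically transitive on pairs of points of the circle, but not on triples. We show that synchronization closes this gap.

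Without transitivity we have the following answer.

\begin{thm}\label{general}
Let $\pi:X\to Z$ be a factor map onto a minimal system. Then $X\perp_Z\M$ if and only if $\pi$ is open and, for every $k\ge1$, the minimal subsystems $Y\subset X^k_Z$ with $X\perp_ZY$ have dense union in $X^k_Z$.
\end{thm}

These theorems, like those of \cite{HSY,HSXY}, decide whether all joinings are full. A finer problem is to decide which parts of $X$ no joining can avoid. For $J\subset X\times Y$ put $J[y]=\{x:(x,y)\in J\}$. For a system $W$, let $W_{\min}$ be the closure of its set of minimal points.

\begin{thm}\label{point}
Let $\pi:X\to Z$ be a factor map onto a minimal system and let $C\subset X$ be closed. The following statements are equivalent.
\begin{enumerate}
\item For every minimal extension $Y$, every joining $J$ of $X$ and $Y$ over $Z$ and every $y\in Y$, the set $J[y]$ meets $C$.
\item For all such $Y$, $J$ and $y$, the set $J_{\min}[y]$ meets $C$.
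\item Statement {\rm(2)} holds whenever $Y$ is a minimal subsystem of some $X^k_Z$.
\end{enumerate}
\end{thm}

No openness, transitivity or density of minimal points is assumed here. If $Z$ is a point and $C=\{a\}$, then (1) says that every joining of $X$ with a minimal system $Y$ contains $\{a\}\times Y$. This is Furstenberg's problem at the single point $a$. Example \ref{sharp} shows that $k$ cannot be bounded in (3), even for a point of a subshift over $\Z$ with dense periodic points.

As applications we prove a relative version of the results of \cite{Fur67,DSY12,O10} on periodic and distal points. We also describe the sets of times along which every orbit of every minimal system is dense.

\begin{rem}
For one map and trivial base, \cite{HSXY} shows that $k=1$ is enough in Theorem \ref{general}, so that theorem adds nothing in this case. We do not know whether $k=1$ is enough in general; see Question \ref{q}.
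\end{rem}

Section 2 collects notation and elementary facts. The three theorems are proved in Section 3, and the applications occupy Section 4.

\section{Preliminary}

\subsection{Sets of times}
We write $\Ga$ multiplicatively, with identity $e$. A set $P\subset\Ga$ is {\em syndetic} if there is a finite $F$ with $Fg\cap P\ne\emptyset$ for all $g$. It is {\em thick} if for every finite $F$ it contains some $Fg$. It is {\em piecewise syndetic} if $\{g:Fg\cap P\neq\emptyset\}$ is thick for some finite $F$. Every syndetic set meets every thick set.

Fix a right-invariant metric $\varrho$ on $\Ga$ whose closed balls $B(g,r)$ are finite. On $\Z_+$ we take the usual one. A set is syndetic exactly when it is {\em $c$-dense} for some $c$, that is, when it meets every ball of radius $c$. The shift on $\{0,1\}^\Ga$ is given by $(g\xi)(h)=\xi(hg)$.

\subsection{Topological dynamical systems}
A set $L$ is {\em invariant} if $gL\subset L$ for all $g$. A system is {\em transitive} if it has no proper closed invariant subset with nonempty interior, and {\em surjective} if every $g$ acts surjectively. Transitive systems are surjective, and so are systems with dense minimal points. A surjective system is transitive if and only if some point has dense orbit. Such points are called {\em transitive}, and they then form a dense $G_\delta$ set.

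We use the following standard facts; see for example \cite{Au}. The first one also holds on compact Hausdorff spaces.
\begin{enumerate}
\item[(F1)] A point $w$ is minimal if and only if $N(w,O)$ is syndetic for all its neighbourhoods $O$. In that case $N(w,O)$ is syndetic for every open $O$ meeting its orbit. Under a factor map every minimal point has a minimal preimage.
\item[(F2)] If $K$ is closed and $N(w,K)$ is syndetic, then $K$ meets every minimal subset of $\overline{\Ga w}$.
\item[(F3)] Let $O$ be open. If $O$ contains a minimal point of $\overline{\Ga w}$, then $N(w,O)$ is piecewise syndetic. If $N(w,O)$ is piecewise syndetic, then $\overline O$ contains such a point.
\item[(F4)] If $x,x'$ are proximal, that is, $\inf_gd(gx,gx')=0$, then $\{g:d(gx,gx')<\ep\}$ is thick for every $\ep>0$.
\end{enumerate}
The space $K(X)$ of nonempty closed subsets of $X$ carries the Hausdorff metric and the induced action.

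\subsection{Extensions}
The next lemma is well known. We include a proof that covers noninvertible maps and nonmetrizable spaces.

\begin{lem}\label{semiopen}
Let $\phi:Y'\to Y$ be a factor map between minimal actions on compact Hausdorff spaces.
\begin{enumerate}
\item For $g\in\Ga$ and nonempty open $O\subset Y$, there is a nonempty open $O'$ with $g^{-1}O'\subset O$.
\item The image under $\phi$ of a nonempty open set has nonempty interior.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only the generator $T$ of a $\Z_+$-action needs attention. Put $K=Y\setminus O$. If $TK=Y$, then $K\cap T^{-1}K\cap\dots\cap T^{-n}K\neq\emptyset$ for all $n$. Then $K$ contains an orbit, which is impossible. So we may take $O'=Y\setminus TK$.

(2) The given open set contains a closed set $V$ with nonempty interior. Finitely many sets $g^{-1}V$ cover $Y'$, so finitely many closed sets $g^{-1}\phi(V)$ cover $Y$. One of them has nonempty interior $O$. The set $O'$ from (1) lies in $\phi(V)$, because $g$ is onto.
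\end{proof}

The map $\pi:X\to Z$ is open if and only if $z\mapsto X_z\in K(X)$ is continuous. In that case the projection $X\times_ZW\to W$ is open for every extension $W$, and each $X^k_Z\to Z$ is open.

\begin{lem}\label{full}
Let $\pi$ be open, $X$ surjective, $Y$ a minimal extension, and $L\subset X\times_ZY$ closed and invariant. Suppose that for some $z_0$ every finite subset of $X_{z_0}$ lies in $L[y]$ for some $y\in Y_{z_0}$. Then $L=X\times_ZY$.
\end{lem}

\begin{proof}
We first check that $gX_z=X_{gz}$ for all $g$ and $z$. By Lemma \ref{semiopen}(1) there are $z_n\in Z$ all of whose $g$-preimages are within $1/n$ of $z$. Thus $z_n\to gz$. By openness any $x\in X_{gz}$ is a limit of points of $X_{z_n}$, which we write as $gx_n$. Any limit point of $(x_n)$ lies in $X_z$ and is mapped to $x$.

Hence the set of $y$ for which $L[y]$ is a whole fibre of $\pi$ is invariant. It is closed because $\pi$ is open, and nonempty by the hypothesis and compactness. So it equals $Y$.
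\end{proof}

\begin{lem}\label{generic}
Let $p:W\to Z$ be an open factor map. Let $G\subset W$ be a dense $G_\delta$ set, or a dense union of minimal sets. Then $G\cap W_z$ is dense in $W_z$ for a residual set of $z$.
\end{lem}

\begin{proof}
By Baire's theorem in the fibres, we may assume in the first case that $G$ is open. For open $O\subset W$, the set $p(O\cap G)$ contains a dense open subset of $p(O)$. In the second case this follows from Lemma \ref{semiopen}(2). Now remove from $Z$ the nowhere dense sets $p(O)\setminus p(O\cap G)$, with $O$ in a countable base.
\end{proof}

\section{Main results}

In this section $\pi:X\to Z$ is a factor map onto a minimal system, and all joinings are over $Z$.

\subsection{Basic lemmas}
Our first aim is to show that a part of a joining without minimal points can be avoided by passing to a larger minimal system. The prototype is the construction of minimal sets of times inside thickly syndetic sets in \cite{HY05}. Related results for a single set of times appear in \cite{GL1,GL2,LY}.

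Call a family $\mathcal E$ of subsets of $\Ga$ {\em uniformly thin} if for every $r$ there is $L(r)$ with the following property: for all $E\in\mathcal E$ and $t,g\in\Ga$, some $h\in B(g,L(r))$ satisfies $\varrho(h,Et)>r$.

\begin{lem}\label{pack}
Let $(E_k)_{k\ge0}$ be a uniformly thin sequence of finite sets and let $(R_k)_{k\ge0}$ be syndetic sets. Then there are syndetic sets $P_k\subset R_k$ such that the sets $E_kt$, for $k\ge0$ and $t\in P_k$, are pairwise disjoint.
\end{lem}

\begin{proof}
We may assume that no $E_k$ is empty. Let $E_k\subset B(e,a_k)$ and let $R_k$ be $b_k$-dense. Define
$$s_0=0,\qquad r_k=a_k+b_k+s_k,\qquad s_{k+1}=2(L(r_k)+r_k).$$
Fix $n$. We choose $P^n_n,P^n_{n-1},\dots,P^n_0$ in this order, and call $E_kt$ with $t\in P_k^n$ a tile of level $k$. Let $P_k^n\subset R_k$ be maximal subject to the condition that each tile of level $k$ has distance greater than $s_k$ from all other tiles of level at least $k$. Tiles with different indices $(k,t)$ count as different.

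Let $k\le n$ and $g\in\Ga$. Distinct tiles of levels above $k$ are more than $s_{k+1}$ apart, so at most one of them meets $B(g,L(r_k)+r_k)$. Hence some $h\in B(g,L(r_k))$ has distance greater than $r_k$ from all of them. Choose $t\in R_k\cap B(h,b_k)$. Then $E_kt$ has distance greater than $s_k$ from all tiles of level above $k$. By maximality it is within $s_k$ of a tile $E_kt'$ with $t'\in P_k^n$, possibly $t'=t$. Thus $\varrho(t,t')\le2a_k+s_k$, and $P^n_k$ is $c_k$-dense for
$$c_k=L(r_k)+b_k+2a_k+s_k.$$

This constant does not depend on $n$. Pass to a subsequence of $n$ along which the indicator function of $P_k^n$ converges for every $k$. The limit sets $P_k\subset R_k$ are $c_k$-dense because balls are finite, and their tiles are still pairwise disjoint.
\end{proof}

\begin{prop}\label{remove}
Let $J$ be a joining of $X$ and a minimal extension $Y$. Let $U\subset X$ and $V\subset Y$ be open, with $(\overline U\times\overline V)\cap J_{\min}=\emptyset$. Then there are a minimal extension $Y'$ of $Y$ and a joining $J'$ of $X$ and $Y'$ such that every $y\in V$ has a preimage $y'\in Y'$ with $J'[y']\cap U=\emptyset$.
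\end{prop}

\begin{proof}
Put $K=J\cap(\overline U\times\overline V)$. We claim that the sets $N(w,K)$, $w\in J$, together with $\{e\}$, form a uniformly thin family.

Given $r\in\Z_+$, let $F=B(e,r)$ if $\Ga$ is a group and $F=\{0,\dots,2r\}$ if $\Ga=\Z_+$. The set $\{w\in J:Fw\cap K=\emptyset\}$ is open in $J$ and contains $J_{\min}$. Every orbit in $J$ enters it, and by compactness it does so at a time from a fixed finite set. Applying this to $gw$, we find $L$, independent of $w$ and $g$, such that some $h\in B(g,L)$ has $\varrho(h,N(w,K))>r$. The same holds for the translates $N(w,K)t$. In a group these are the sets $N(t^{-1}w,K)$, and in $\Z_+$ it is enough to replace $L$ by $L+r$. Finally, if $\varrho(s,e)>2r$, then one of $g$ and $sg$ is farther than $r$ from any given $t$. This proves the claim.

Choose $w_k=(x_k,y_k)\in J$, $k\ge1$, so that every point of $J$ is the limit of a subsequence. Fix $y_*\in Y$ and put
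$$E_k=N(w_k,K)\cap B(e,k),\qquad R_k=\{g:d(gy_*,y_k)<1/k\}.$$
Apply Lemma \ref{pack} to the pairs $(E_k,R_k)$ and $(\{e\},R_k)$, listed in one sequence. We obtain syndetic sets $P_k,P'_k\subset R_k$ such that no $P'_k$ meets $\bigcup_jE_jP_j$. Let $\xi$ be the indicator function of this union, and let $Y'$ be a minimal subset of the orbit closure of $(y_*,\xi)$ in $Y\times\{0,1\}^\Ga$. The closed sets
\begin{align*}
S_k&=\{(y,\eta):d(y,y_k)\le1/k,\ \eta=1\text{ on }E_k\},\\
S'_k&=\{(y,\eta):d(y,y_k)\le1/k,\ \eta(e)=0\}
\end{align*}
are visited by $(y_*,\xi)$ at all times in $P_k$ and $P'_k$ respectively. By (F2) they all meet $Y'$.

Let $J'$ consist of the triples $(x,y,\eta)$ such that $(x,y)\in J$, $(y,\eta)\in Y'$, and
$$\eta(g)=1\quad\text{whenever}\quad g(x,y)\in U\times V.$$
It is invariant, and it is closed because $U\times V$ is open. Given $(x,y)\in J$, take a subsequence along which $w_k\to(x,y)$ and some points of $Y'\cap S_k$ converge, necessarily to a point $(y,\eta)$. If $g(x,y)\in U\times V$, then $g\in E_k$ for all large $k$ in the subsequence, so $\eta(g)=1$. Thus $J'$ projects onto $J$, and it is a joining of $X$ and $Y'$.

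In the same way the sets $S_k'$ give, for each $y\in V$, a point $y'=(y,\eta)\in Y'$ with $\eta(e)=0$. For this point $J'[y']\cap U=\emptyset$.
\end{proof}

The next lemma is a form of Glasner's passage from joinings to quasifactors \cite{G75a}, which is also used in \cite{HSXY}.

\begin{lem}\label{quasi}
Suppose $X_{\min}=X$, and let $J$ be a joining of $X$ and a minimal extension $Y$. Then there is a minimal subsystem $\K\subset Y\times K(X)$ such that $K\subset J[y]$ for all $(y,K)\in\K$, and the sets $K$ that occur cover $X$.
\end{lem}

\begin{proof}
For each minimal $M\subset X$, the nonempty closed invariant set $J\cap(M\times Y)$ projects onto $Y$. So every $J[y]$ meets every minimal subset of $X$. The pairs $(y,K)$ such that $K\subset J[y]$ and $K$ meets every minimal subset of $X$ therefore form a nonempty closed invariant set. Let $\K$ be a minimal subset of it. The union of the sets $K$ that occur in $\K$ is closed and invariant. It meets, and hence contains, every minimal subset of $X$.
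\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{general}]
Assume $X\perp_Z\M$, and let $J$ be the graph of $\pi$, a joining of $X$ and $Z$. Suppose that $x\notin X_{\min}$, and take an open $U\ni x$ with $\overline U\cap X_{\min}=\emptyset$. Proposition \ref{remove} with $V=Y=Z$ gives a joining $J'$ and a point $y'$ over $\pi(x)$ with $(x,y')\notin J'$. This is a contradiction, so $X_{\min}=X$.

Apply Lemma \ref{quasi} to the same $J$. Then $\K$ is a minimal extension of $Z$, and $\{(x,(z,K))\in X\times\K:x\in K\}$ is a joining. By disjointness $K=X_z$ for all $(z,K)\in\K$. So the map $z\mapsto X_z$ has the closed graph $\K$, and $\pi$ is open.

For any minimal extension $Y$, the set $(X\times_ZY)_{\min}$ projects onto $X$ by (F1), and so it equals $X\times_ZY$. If $X^k_Z$ has dense minimal points, then by openness the sets $X\times_ZY$, with $Y\subset X^k_Z$ minimal, have dense union in $X_Z^{k+1}$. By induction every $X^k_Z$ has dense minimal points. All its minimal subsystems are disjoint from $X$ over $Z$ by assumption.

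\medskip
Conversely, assume the condition of the theorem. Then $X_{\min}=X$. Let $J$ be a joining of $X$ and a minimal extension $Y$, and take $\K$ from Lemma \ref{quasi}. The sets
$$A_k=\bigcup_{(y,K)\in\K}K^k\subset X^k_Z$$
are closed and invariant, and $A_1=X$.

Suppose that $A_k=X^k_Z$, and let $M\subset X^k_Z$ be minimal with $X\perp_ZM$. The pairs $(y,K)\in\K$ with $K^k\cap M\ne\emptyset$ form a nonempty closed invariant set, which must be $\K$. As the sets $K$ cover $X$, the set $A_{k+1}\cap(X\times_ZM)$ projects onto $X$. It is thus a joining, and $X\times_ZM\subset A_{k+1}$. The union of these $M$ is dense and $\pi$ is open, so $A_{k+1}=X^{k+1}_Z$.

By induction every finite subset of a fibre of $\pi$ lies in some $J[y]$. Lemma \ref{full} gives $J=X\times_ZY$.
\end{proof}

\subsection{The transitive case}
We need to pass from weak mixing to weak mixing of all orders. For minimal $X$, results of this kind belong to the classical structure theory \cite{V77,Mc}. For nonminimal $X$ we combine Glasner's construction of relatively invariant measures \cite{G75b} with a variant of McMahon's measure argument \cite{Mc}.

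\begin{prop}\label{orders}
Let $X$ be transitive and $\pi$ open, and suppose that every $X^k_Z$ has dense minimal points. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\pi$ is weakly mixing.
\item[(b)] $X\times_ZY$ is transitive for every minimal extension $Y$.
\item[(c)] $X^k_Z$ is transitive for every $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(c)$\Rightarrow$(a) is trivial.

(b)$\Rightarrow$(c). Suppose that $X_Z^k$ is transitive, and let $O_1,O_2\subset X\times_ZX_Z^k$ be nonempty open sets. Their projections $O_1',O_2'$ to $X^k_Z$ are open. For some $g$ the open set $O_1'\cap g^{-1}O_2'$ is nonempty, and so it meets a minimal set $Y$. Both $O_1$ and $O_2$ meet the transitive system $X\times_ZY$. Hence $X^{k+1}_Z$ is transitive.

(a)$\Rightarrow$(b). Fix $Y$. The Borel probability measures on $Y$ that are carried by a single fibre $Y_z$ form, in the weak$^*$ topology, an extension of $Z$ with convex fibres. By Zorn's lemma it has a subset $Q$ that is minimal among the nonempty closed invariant subsets with convex fibres.

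\medskip
\noindent{\em Claim 1.} Any two points $\mu,\nu$ in one fibre of $Q$ are proximal.

Let $S$ be the orbit closure of $(\mu+\nu)/2$. Consider the barycentres of those probability measures on $S$ that are carried by a single fibre. They form a closed invariant subset of $Q$ whose fibre over $z$ is the closed convex hull of $S_z$. This subset must be $Q$. By Milman's theorem $S$ contains an extreme point $\lambda$ of a fibre of $Q$. Choose $g_n$ such that $g_n(\mu+\nu)/2\to\lambda$ and both $g_n\mu$ and $g_n\nu$ converge. The two limits lie in the fibre of $\lambda$ and have midpoint $\lambda$, so they coincide. This proves the claim.

\medskip
Let $Z'$ be a minimal subset of $Q$ and put $\Omega=X^2_Z\times_ZZ'$.

\medskip
\noindent{\em Claim 2.} $\Omega$ is transitive.

Write $W=X^2_Z$. Every minimal point of $W^k_Z$ lifts to a minimal point of $W^k_Z\times_ZZ'$, so its $k$ coordinates lie in a single set $\Omega_{\min}[\mu]$. This is a closed condition, and minimal points are dense in $W_Z^k=X_Z^{2k}$. It therefore holds for all points of $W_Z^k$. Lemma \ref{full}, applied to $W$, gives $\Omega_{\min}=\Omega$.

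Let $\Omega_0$ be the orbit closure of a point of $\Omega$ lying over a transitive point of $W$. It projects onto $W$. If $(w,\mu)\in\Omega$ is minimal, choose $(w,\nu)\in\Omega_0$. These two points are proximal by Claim 1. So the minimal set containing $(w,\mu)$ meets $\Omega_0$, and hence lies in it. Thus $\Omega_0=\Omega$. Since $\Omega$ is surjective, the claim follows.

\medskip
Now suppose that $L\subset X\times_ZY$ is a proper closed invariant set with nonempty interior. Write $L_x=\{y:(x,y)\in L\}$. The function
$$f(x,x',\mu)=\mu(L_x\cup L_{x'})$$
is upper semicontinuous on $\Omega$, and $f\circ g\ge f$ for all $g$. So it attains its minimum at every transitive point $(x,x',\mu)$. Comparing with $f(x',x',\mu)$, we obtain
\begin{equation}\label{null}
\mu(L_x\setminus L_{x'})=0\quad\text{for every transitive point }(x,x',\mu)\in\Omega.
\end{equation}

The union of the supports of the measures in $Z'$ is invariant, hence dense in $Y$. The interior of $L$ has open projection to $Y$. We can thus find $(x,y)$ in the interior of $L$ and $\mu\in Z'$ with $y\in\supp\mu$. By Lemma \ref{full} there is $x'$ in the fibre of $x$ with $(x',y)\notin L$. Choose open sets $U\ni x$, $U'\ni x'$ and $V\ni y$ with
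$$(U\times V)\cap(X\times_ZY)\subset L,\qquad(U'\times V)\cap L=\emptyset.$$
The set $\{(x_1,x_2,\nu)\in\Omega:x_1\in U,\ x_2\in U',\ \nu(V)>0\}$ is nonempty and open, and $\nu(L_{x_1}\setminus L_{x_2})\ge\nu(V)>0$ on it. By Claim 2 it contains a transitive point, contradicting \eqref{null}.
\end{proof}

Here is the fibrewise form of the Akin--Kolyada theorem that we need.

\begin{lem}\label{cell}
Suppose that $\pi$ is open and all $X^k_Z$ are transitive. Then for all $z$ in a residual subset of $Z$ and every $x\in X_z$, the points of $X_z$ proximal to $x$ are residual in $X_z$.
\end{lem}

\begin{proof}
By Lemma \ref{generic} we may assume that for every $k$ the transitive points of $X^k_Z$ are dense in $(X_z)^k$. Let $x\in X_z$ and $\ep>0$, and let $O$ be a nonempty relatively open subset of $X_z$. Cover $X_z$ by open $\ep$-balls with centres $a_1,\dots,a_k\in X_z$. They also cover all nearby fibres.

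Take a transitive point $(x_1,\dots,x_k)\in O^k$. Choose $g$ that brings it so close to $(a_1,\dots,a_k)$ that $d(gx_i,a_i)<\ep$ for all $i$ and the balls cover $X_{gz}$. Then $d(gx,gx_i)<2\ep$ for some $i$. So the relatively open set $\{x'\in X_z:\inf_gd(gx,gx')<2\ep\}$ is dense in $X_z$. Intersect these sets over $\ep=1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2). By Theorem \ref{general}, $\pi$ is open and all $X^k_Z$ have dense minimal points. Let $Y$ be a minimal extension. If $x_0\in X$ is transitive and $y\in Y_{\pi(x_0)}$, the orbit closure of $(x_0,y)$ is a joining, so it equals $X\times_ZY$. This system has dense minimal points by the proof of Theorem \ref{general}, and hence it is transitive. By Proposition \ref{orders} all $X^k_Z$ are transitive. This gives weak mixing and the last assertion of the theorem.

By Lemma \ref{generic}, for a residual set of $z$ both the transitive points and the minimal points of $X$ are dense in $X_z$. Fix such a $z$ and any countable dense set $D\subset X_z$ of minimal points. Let $Y$ be a minimal extension, and let $U\subset X$ and $V\subset Y$ be open sets meeting $X_z$ and $Y_z$. Choose a transitive point $x_0\in U\cap X_z$. The orbit of each point of $\{x_0\}\times Y_z$ enters $U\times V$. By compactness there are a finite $F\subset\Ga$ and an open $O$ with $x_0\in O\subset U$ such that
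$$(O\times Y)\cap(X\times_ZY)\subset\bigcup_{g\in F}g^{-1}(U\times V).$$
Take $x\in D\cap O$. Since $N(x,O)$ is syndetic, so is $N((x,y),U\times V)$ for every $y\in Y_z$.

\medskip
(2)$\Rightarrow$(3) is trivial.

\medskip
(3)$\Rightarrow$(1). Let $Y$ be a minimal subsystem of a fibre power of $X$, and suppose that a subset of $X_z$ synchronizes with $Y$. By (F2), every point of $X_z\times Y_z$ is a limit of minimal points of $X\times_ZY$. Lemma \ref{full} shows that $X\times_ZY$ has dense minimal points. Hence so does its factor $X$. By induction, as in the proof of Theorem \ref{general}, so does every $X^k_Z$. By Proposition \ref{orders} all $X^k_Z$ are transitive.

By Theorem \ref{general} it remains to show that $X\perp_ZY$ for each such $Y$. Here we use the proximality argument of \cite{DSY12,O19,HSY}. Choose $z$ in the residual set of Lemma \ref{cell} and a countable $D\subset X_z$ that synchronizes with $Y$. Some $x_0\in X_z$ is proximal to all points of $D$. Let $J$ be a joining and choose $y$ with $(x_0,y)\in J$.

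Let $a\in X_z$, let $U$ be the open $\ep$-ball around $a$, and let $V$ be an open neighbourhood of $y$. For some $x\in D$ the set $N((x,y),U\times V)$ is syndetic. By (F4) it contains a $g$ with $d(gx,gx_0)<\ep$. Then $g(x_0,y)\in J$, $d(gx_0,a)<2\ep$ and $gy\in V$. As $\ep$ and $V$ are arbitrary, $(a,y)\in J$. Thus $J[y]=X_z$, and Lemma \ref{full} gives $J=X\times_ZY$.
\end{proof}

\subsection{Disjointness at a closed set}
The reduction to fibre powers below uses maximal almost periodic sets, a device that goes back to Auslander; see \cite{Au}.

\begin{proof}[Proof of Theorem \ref{point}]
(1)$\Rightarrow$(2). If $J_{\min}[y]\cap C=\emptyset$, there are open sets $U\supset C$ and $V\ni y$ with $(\overline U\times\overline V)\cap J_{\min}=\emptyset$. Proposition \ref{remove} then gives a joining that violates (1).

\medskip
(2)$\Rightarrow$(3) is trivial.

\medskip
(3)$\Rightarrow$(1). Suppose that $J[y_0]\cap C=\emptyset$ for some joining $J$ with a minimal extension $Y$. Choose open sets $U\supset C$ and $V\ni y_0$ with $J\cap(U\times V)=\emptyset$.

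By (F1), a point of a product is minimal as soon as its projections to finite subproducts are. So Zorn's lemma gives a set $\Lambda\subset J[y_0]$ that is maximal with the property that
$$\hat y=(y_0,(\lambda)_{\lambda\in\Lambda})\in Y\times X^\Lambda$$
is a minimal point. Let $\hat Y$ be its orbit closure, and put
$$\hat J=\{(x,y,\zeta):(x,y)\in J,\ (y,\zeta)\in\hat Y\}.$$
A minimal subset of $\hat J$ projects onto $\hat Y$, so it contains a point $(x,\hat y)$. Here $x\in J[y_0]$, and maximality forces $x\in\Lambda$. In particular $\Lambda\ne\emptyset$, and
\begin{equation}\label{graph}
\text{every minimal point }(x,y,\zeta)\in\hat J\text{ satisfies }x=\zeta_\lambda\text{ for some }\lambda\in\Lambda.
\end{equation}

For $(y,\zeta)\in\hat Y$ we have $(\zeta_\lambda,y)\in J$ for all $\lambda$. So if $y\in V$, no coordinate of $\zeta$ lies in $U$. Apply Lemma \ref{semiopen}(2) to the projection of $\hat Y$ onto its image in $X^\Lambda$. It shows that, on some nonempty open subset of this image, no coordinate lies in $U$. We may take this subset to depend only on a nonempty finite set $\Lambda_0\subset\Lambda$. Let $M$ be the projection of $\hat Y$ to $X^{\Lambda_0}$, a minimal subsystem of $X_Z^{|\Lambda_0|}$. We have found a nonempty open $W\subset M$ such that
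\begin{equation}\label{outside}
(y,\zeta)\in\hat Y,\quad\zeta|_{\Lambda_0}\in W\quad\Longrightarrow\quad\zeta_\lambda\notin U\text{ for all }\lambda\in\Lambda.
\end{equation}

The image $J'$ of $\hat J$ in $X\times M$ is a joining of $X$ and $M$. Its minimal points lift to minimal points of $\hat J$. By \eqref{graph} and \eqref{outside}, none of them lies in the open set $U\times W$. Hence $J'_{\min}[w]\cap C=\emptyset$ for $w\in W$, and (3) fails.
\end{proof}

For a single point of a transitive system, the theorem can be stated with return times.

\begin{cor}
Let $x_0\in X$ have dense orbit and let $a\in X$. The following statements are equivalent.
\begin{enumerate}
\item Every joining of $X$ with any minimal system $Y$, over the trivial base, contains $\{a\}\times Y$.
\item For every $k$, every minimal point $y\in X^k$, every open $V\subset X^k$ meeting the orbit of $y$ and every open $U\ni a$, the set $N((x_0,y),U\times V)$ is piecewise syndetic.
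\end{enumerate}
\end{cor}

\begin{proof}
The orbit closures of the points $(x_0,y)$ are joinings, and every joining contains one of them. By (F3), statement (2) is therefore condition (3) of Theorem \ref{point} for $C=\{a\}$.
\end{proof}

\begin{exam}\label{sharp}
The number $k$ in Theorem \ref{point}(3) cannot be bounded. Let $\Ga=\Z$ and let the base be trivial. Fix $k$ and distinct primes $q_0,\dots,q_k$. For each prime $p>\max_jq_j$ let $x_{j,p}$ be the indicator function of $q_jp\Z$, and let $X\subset\{0,1\}^\Z$ be the closure of the union of the orbits of all $x_{j,p}$. It consists of these periodic orbits, the zero sequence, and the orbit of $a=1_{\{0\}}$.

Let $Y\subset X^m$ be minimal, with $m\le k$. It is a periodic orbit whose period is prime to some $q_j$. For all large $p$, the product of the orbit of $x_{j,p}$ with $Y$ is minimal, so it lies in every joining $J$ of $X$ and $Y$. Since $x_{j,p}\to a$, we get $\{a\}\times Y\subset J_{\min}$.

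Now let $Y$ be the rotation by $1$ on $\Z/q_0\cdots q_k\Z$. The closure $J$ of the union of the orbits of all $(x_{j,p},0)$ is a joining. Every $x\in J[1]$ has $x(0)=0$, so $a\notin J[1]$.
\end{exam}

Nor can $J_{\min}$ be replaced by $J$ in Theorem \ref{point}(3). If $X$ is the orbit closure of $1_{\{0\}}$, then all minimal subsets of its powers are fixed points, so all joinings with them are full. Yet $X\not\perp\M$, because $X_{\min}\ne X$.

\section{Applications}

\subsection{A sufficient condition}
Call $x\in X$ {\em $\pi$-distal} if it is proximal to no other point of $\overline{\Ga x}\cap X_{\pi(x)}$. For one map and trivial base, the following corollary is the theorem of \cite{DSY12,O10}.

\begin{cor}\label{distal}
Let $\pi:X\to Z$ be an open weakly mixing extension of a minimal system. If the $\pi$-distal points are dense in $X_z$ for a non-meagre set of $z$, then $X\perp_Z\M$. This applies in particular if the minimal subsets of $X$ that are distal extensions of $Z$ have dense union.
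\end{cor}

\begin{proof}
Let $x\in X_z$ be $\pi$-distal and let $y\in Y_z$ for a minimal extension $Y$. Take a minimal idempotent $u\in\beta\Ga$ with $uy=y$. Then $ux\in\overline{\Ga x}\cap X_z$ is proximal to $x$. So $ux=x$, and $(x,y)$ is a minimal point. Thus any countable dense set of $\pi$-distal points of $X_z$ synchronizes with $Y$, and Theorem \ref{main} applies. The last assertion follows from Lemma \ref{generic}.
\end{proof}

\begin{exam}
Let $\Ga=\Z_+$, let $(Z,R)$ be minimal, and let $a:Z\to\{2,3,\dots\}$ be continuous. On $X=Z\times\T$, where $\T=\mathbb R/\Z$, put $T(z,t)=(Rz,a(z)t)$. The projection to $Z$ is open. It is weakly mixing, since high iterates map any arc in a fibre onto a whole fibre. If $q$ is prime to the finitely many values of $a$, the points $(z,j/q)$ are $\pi$-distal. Hence $X\perp_Z\M$.

Consequently, if $(z,t)$ has dense orbit, then for every minimal extension $(Y,S)$ of $Z$ and every $y\in Y_z$ the sequence
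$$\big(S^ny,\ a(R^{n-1}z)\cdots a(Rz)a(z)\,t\big),\qquad n\ge1,$$
is dense in $Y\times\T$.
\end{exam}

\subsection{Dense orbit sets}
A set $A\subset\Ga$ is a {\em dense orbit set}, or is {\em dynamically thick}, if $Ay$ is dense in $Y$ for every minimal system $Y$ and every $y\in Y$. A description of these sets was asked for in \cite{GTWZ}. Combinatorial criteria, which quantify over arbitrary auxiliary sets of times, are given in \cite{KRS,GL1,GL2}. Theorem \ref{point} yields a criterion that involves only finitely many limits of translates of $A$.

Let $X_A$ be the orbit closure of $1_A$, and regard its points as subsets of $\Ga$. Write $t^{-1}A=\{h:th\in A\}$. If $\Ga$ is commutative, the elements $t_i$ below can be omitted.

\begin{thm}
A set $A\subset\Ga$ fails to be a dense orbit set if and only if there is a finite union
$$E=t_1^{-1}A_1\cup\dots\cup t_m^{-1}A_m,\qquad m\ge0,\quad A_i\in X_A,\quad t_i\in\Ga,$$
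such that $1_E$ is a minimal point, $E\ne\Ga$, and $A\setminus E$ is not piecewise syndetic.
\end{thm}

\begin{proof}
Take the trivial base and the clopen set $C=\{\xi\in X_A:\xi(e)=1\}$. We have $N(1_A,C)=A$, and every joining contains the orbit closure of some $(1_A,y)$, which is itself a joining. So $A$ is a dense orbit set exactly when Theorem \ref{point}(1) holds.

Suppose that $E$ exists. Let $Y=X_E$, let $V=\{\eta\in Y:\eta(e)=0\}\ne\emptyset$, and let $J$ be the orbit closure of $(1_A,1_E)$. This point visits $C\times V$ at the times in $A\setminus E$. By (F3), $J_{\min}$ misses $C\times V$, so Theorem \ref{point}(2) fails.

Conversely, suppose that Theorem \ref{point}(3) fails. Then there are a minimal $M\subset X_A^k$, a joining $J$ and a nonempty clopen $W\subset M$ with $J_{\min}\cap(C\times W)=\emptyset$. Choose $\zeta$ with $(1_A,\zeta)\in J$. By (F3), $A\cap N(\zeta,W)$ is not piecewise syndetic.

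Finitely many sets $g^{-1}W$ cover $M$, and all of them are determined by the coordinates in a finite set $I\subset\{1,\dots,k\}\times\Ga$. Among the zero sets of the restrictions to $I$ of points of $M$, choose one that is maximal under inclusion. Let $W_0$ be the set of points of $M$ that vanish on it. These points all have the same restriction to $I$, so $\emptyset\neq W_0\subset g^{-1}W$ for some $g$.

If $\Ga$ is a group, put $W'=gW_0$ and $\zeta'=\zeta$. If $\Ga=\Z_+$, put $W'=W_0$ and choose $\zeta'\in M$ with $g\zeta'=\zeta$. In both cases $W'$ is defined in $M$ by the vanishing of finitely many coordinates, and
$$\emptyset\ne N(\zeta',W')\subset N(\zeta,W).$$
Thus $E=\Ga\setminus N(\zeta',W')$ is a proper subset of $\Ga$ of the required form, and $A\setminus E$ is not piecewise syndetic. Finally, $1_E$ is the image of the minimal point $\zeta'$ under a continuous equivariant map, so it is minimal.
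\end{proof}

We end with the problem left open by Theorem \ref{general}. The answer is affirmative for one map and trivial base \cite{HSXY}, while Example \ref{sharp} shows that its analogue at a single point is false.

\begin{ques}\label{q}
Let $\pi:X\to Z$ be an open extension of a minimal system. Suppose that the minimal sets $M\subset X$ with $X\perp_ZM$ have dense union. Does it follow that $X\perp_Z\M$?
\end{ques}

\end{document}
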